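\documentclass[aps,prd,onecolumn,amsmath,amssymb,floatfix]{revtex4-1}
\usepackage{hyperref}
\newcommand{\Ai}{\operatorname{Ai}}
\newcommand{\sgn}{\operatorname{sgn}}

\begin{document}
\title{The Tallest Peaks in the Fourier Transform of the Continuous Gravitational Wave Signal}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The response of a continuous gravitational wave template to an instrumental line is set by the peaks of its Fourier transform. Existing formulas assign one peak to each stationary frequency and neglect interference between different days. We derive peak formulas that include this interference, with error bounds uniform in the length of the observation. Let $a$ be the depth of the daily phase modulation, $g_1$ the frequency drift and $f_s$ the sidereal frequency. In units of $|g_1|^{-1/2}$, a peak at a stationary frequency has height $O(a^{1/6})$. For constant or slowly varying drift we prove that all taller peaks come from resonances at which $f_s^2/g_1$ is close to a fraction with a small denominator. We give their positions, shapes and heights with remainder $O(a^{1/6})$, an exponent that cannot be lowered. For constant drift the highest possible peak is $Ca^{1/4}+O(a^{1/6})$, where $C$ is an extremal value of Pearcey's integral. We use the result to determine which templates couple most strongly to a given line.
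\end{abstract}

\maketitle

\section{Introduction}

Spinning neutron stars should emit gravitational waves that last for years, but no search has yet confirmed such a signal \cite{Riles}. Narrow instrumental lines remain a major source of false candidates \cite{Goetz}. A coherent template responds to a line in proportion to its Fourier transform at the line frequency. One therefore wants to know where this transform is large, and how large it can be.

Valluri, Dergachev, Zhang and Chishtie \cite{VDZC} placed the peaks at the frequencies where the Doppler track turns around, and estimated each height from a local cubic phase integral. Their estimate is heuristic, was designed for a few days of data, and treats each turning point alone. A slowly drifting signal passes through the same frequency on many days, and these passages interfere.

Expansions in Bessel sidebands \cite{JVD,VDZC} contain the interference, but do not show where the sum is large. Line contamination has also been studied through parameter space correlations \cite{Pletsch} and simulated power spectra \cite{Jaume}. The uniform Airy approximation \cite{CFU}, recently applied to eccentric binaries \cite{Loutrel} and to Doppler spectra \cite{Barclay}, describes one turning point at a time.

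The closest results come from other fields. Berry and Bodenschatz \cite{BB} showed that the cusp caustics behind a phase grating reappear at fractional Talbot distances \cite{BK}. Leibscher {\it et al.} \cite{Leibscher} studied the same focusing for a kicked rotor. We borrow this mechanism. To our knowledge, it has not been shown before that it accounts for all tall peaks, uniformly in the distance, or how tall the highest peak is.

In this paper we settle both questions for continuous wave signals. We measure heights in units of $|g_1|^{-1/2}$, the level of an unmodulated chirp with drift $g_1$, and denote the daily modulation depth by $a$.
\begin{itemize}
\item The peaks of Ref.~\cite{VDZC} have height $O(a^{1/6})$. We give them an error bound, equation \eqref{airy}, and show that at certain drifts they cancel completely.
\item Everything taller is described by one explicit formula, equation \eqref{main}. It holds for a data segment of any length, includes the antenna pattern, and allows the drift to vary slowly.
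\item For constant drift the highest peak is $Ca^{1/4}+O(a^{1/6})$, with the best constant $C$, equation \eqref{ceiling}. Adding the sidebands in absolute value gives only $O(a^{1/2})$.
\end{itemize}
The procedure is summarized in Figure \ref{fig:alg}.

\section{Signal model}

We use the phase model of Ref.~\cite{VDZC} and restore the antenna pattern \cite{JKS}. Let $f_s$ be the sidereal frequency and $\omega=2\pi f_s$. We measure time in units of $1/\omega$, starting from an ascending zero of the daily phase term. The complex signal is
\begin{equation}
h(t)=A(t)e^{i[\psi(t)+a\sin t]},\qquad A(t)=\sum_{|j|\le2}A_je^{ijt},\qquad |A(t)|\le1 .
\end{equation}
The depth $a$ is proportional to the signal frequency, and is about $115$ at $1$\,kHz for an equatorial source seen from Livingston. The slow phase $\psi$ contains the carrier, the spin-down and the orbital motion. It need not be a polynomial.

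For a data segment $I$ and $\nu=f/f_s$, the Fourier transform is $\tilde h(f)=H/\omega$, where
\begin{equation}
H=\int_IA(t)e^{i\Lambda(t)}dt,\qquad \Lambda(t)=\psi(t)+a\sin t-\nu t .
\end{equation}
Data with gaps are handled by adding the segments, together with their remainders.

Let $\gamma$ be the value of $\psi''$ at the time when $\psi'=\nu$. The physical drift is $g_1=2\pi f_s^2\gamma$. We introduce
\begin{equation}
z=\frac1\gamma=\frac{2\pi f_s^2}{g_1},\qquad V=\frac{H}{\sqrt{2\pi iz}},\qquad\text{so that}\quad |V|=|g_1|^{1/2}|\tilde h(f)| .
\end{equation}

The \emph{crossing window} is the time interval in which $\psi'$ runs monotonically through $[\nu-2a,\nu+2a]$. Let $\tau$ be the inverse function of $\psi'$ there. We say that the drift is \emph{slowly varying} if, for a fixed $B\ge1$,
\begin{equation}\label{slow}
|\tau'|\ge\frac1{Ba},\qquad|\tau''|\le\frac B{a^2},\qquad|\tau'''|\le\frac1{2a^3},\qquad|\tau''''|\le\frac B{a^4}
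\end{equation}
on $[\nu-2a,\nu+2a]$. There is no upper limit on $|\tau'|$, so the window may be arbitrarily long. Every constant drift with $0<|\gamma|\le2a$ qualifies with $B=2$. Orbital motion is discussed in Section \ref{sec:perf}.

The constants implied by $O(\cdot)$, $\lesssim$ and $\asymp$ depend only on $B$. In asymptotic statements $a$ is large in terms of $B$. The first two conditions in \eqref{slow} give $|\tau'|\asymp|z|$ throughout the window.

\section{Fourier transform of a drifting signal}

\subsection{Standard estimates}

We will use five classical results. Here $\|w\|$ is the supremum of $|w|$ plus the total variation of $w$ on the interval in question.

(E1) \emph{Derivative tests} \cite{Stein}. If $|\Phi^{(n)}|\ge\lambda$ on an interval, with $n\le4$, then $|\int we^{i\Phi}|\lesssim\|w\|\lambda^{-1/n}$. For $n=1$, $\Phi'$ must have a bounded number of monotonic pieces.

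(E2) \emph{Stationary phase} (\cite{GK}, Lemma 3.4). Suppose that $|\Phi''|\ge\lambda_2$, $|\Phi'''|\le\lambda_3$ and $|\Phi''''|\le\lambda_4$ on $I$, and that $\Phi'(t_0)=0$ with $t_0\in I$. Then $\int_Ie^{i\Phi}=\sqrt{2\pi i/\Phi''(t_0)}\,e^{i\Phi(t_0)}$ up to an error
\[
O\Big(\sum_e\min\big\{\lambda_2^{-1/2},(\lambda_2|t_0-t_e|)^{-1}\big\}+|I|\big(\lambda_4\lambda_2^{-2}+\lambda_3^2\lambda_2^{-3}\big)\Big),
\]
where $t_e$ are the two endpoints of $I$.

(E3) \emph{Truncated Poisson formula} (\cite{Titchmarsh}, Lemma 4.7). If $\Phi'$ is monotonic on an interval $K$, with range $[\alpha,\beta]$, then
\[
\sum_{k\in K}e^{i\Phi(k)}=\sum_{\alpha-\pi<2\pi n<\beta+\pi}\int_Ke^{i[\Phi(k)-2\pi nk]}dk+O(\log(2+\beta-\alpha)).
\]

(E4) \emph{Quadratic sums} \cite{FJK}. If $p/q$ is reduced and $|\alpha-p/q|\le q^{-2}$, then for all real $\beta$ we have $|\sum_{n=1}^Ne^{i\pi\alpha n^2+i\beta n}|\lesssim Nq^{-1/2}+q^{1/2}$.

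(E5) \emph{Bessel functions} \cite{Olver,Landau,Watson}. Put $\Theta(k)=\sqrt{a^2-k^2}-k\arccos(k/a)$ and $L=a-|k|$. For integer $k$ with $L\ge a^{1/3}$,
\[
J_k(a)=\sqrt{2/\pi}\,(a^2-k^2)^{-1/4}\cos[\Theta(k)-\pi/4]+O(a^{1/4}L^{-7/4}).
\]
For all $k$ we have $|J_k(a)|\le a^{-1/3}$. For $|k|\ge a$, Kapteyn's inequality gives $|J_k(a)|\le\exp[-(|k|-a)^{3/2}/(3|k|^{1/2})]$.

\subsection{Constant drift}

The daily factor has the Fourier series
\begin{equation}\label{ck}
A(t)e^{ia\sin t}=\sum_kc_ke^{ikt},\qquad c_k=\sum_{|j|\le2}A_jJ_{k-j}(a),\qquad\sum_k|c_k|^2\le1 .
\end{equation}
Take $\psi=\nu_0t+\gamma t^2/2$ and $I=\mathbb R$. The series converges absolutely and partial Fresnel integrals are bounded, so we may integrate term by term:
\begin{equation}\label{talbot}
V=e^{-iz(\nu-\nu_0)^2/2}\,U(x,z),\qquad U(x,z)=\sum_kc_ke^{ikx-ik^2z/2},\qquad x=z(\nu-\nu_0).
\end{equation}
The function $U$ is the Fresnel field behind a sinusoidal phase grating \cite{BB}. Frequency plays the role of transverse position, and inverse drift plays the role of distance. The power $|V|^2$ is periodic in $f$ with period $|g_1|/f_s$. Its mean equals the daily mean of $|A|^2$.

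Since $k^2\equiv k\pmod2$, we have Talbot's relation $U(x,z+2\pi n)=U(x+\pi n,z)$. In particular
\begin{equation}\label{flat}
|V|=|A(x+\pi n)|\qquad\text{when}\quad g_1=f_s^2/n,\quad n=\pm1,\pm2,\dots
\end{equation}
For $A=1$ this spectrum is exactly flat, although the frequency track turns around twice a day.

A finite segment changes little. Suppose that the values of $\psi'$ at its two ends lie on opposite sides of $\nu$, at distance at least $d$. Each sideband then loses two tails of the form $\int_0^\infty e^{i(|\gamma|s^2/2+\mu s)}ds$, up to conjugation and a phase, with $\mu\ge d-|k|$.

For $\mu>0$, rotating the contour by $\pi/2$ bounds such a tail by $1/\mu$. For $\mu\ge0$, rotating by $\pi/4$ bounds it by $\frac12\sqrt{2\pi/|\gamma|}$. For $\mu<0$, subtraction from the complete integral gives the bound $\frac32\sqrt{2\pi/|\gamma|}$. By the Cauchy--Schwarz inequality, for any integer $0\le n_0<d$ the error in \eqref{talbot} is at most
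\begin{equation}\label{finite}
\frac{2}{d-n_0}\sqrt{\frac{(2n_0+1)|\gamma|}{2\pi}}+3\sum_{|k|>n_0}|c_k| .
\end{equation}

\subsection{Slowly varying drift}

Now assume \eqref{slow}, and let $I$ be any segment inside the crossing window. We have $H=\sum_kc_kZ_k$, where $Z_k=\int_Ie^{i[\psi-(\nu-k)t]}dt$. By (E1), $|Z_k|\lesssim|z|^{1/2}$. By (E5), the sidebands with $|k|>a-\sqrt a$ therefore contribute $O(a^{1/6})$ to $V$.

For the other sidebands put $\vartheta_k=\arccos(k/a)$. We insert $\Theta(k-j)=\Theta(k)+j\vartheta_k+O(1/L)$ in (E5). The shift by $j$ changes the amplitude by a factor $1+O(1/L)$, so
\begin{equation}\label{debye}
c_k=\sum_{\sigma=\pm1}\frac{A(\sigma\vartheta_k)\,e^{i\sigma[\Theta(k)-\pi/4]}}{\sqrt{2\pi}\,(a^2-k^2)^{1/4}}+O(a^{1/4}L^{-7/4}).
\end{equation}
The remainders add up to $O(1)$. Also $|c_k|\lesssim(aL)^{-1/4}$, so that on this range $\sum|c_k|\lesssim a^{1/2}$ and $\sum|c_k|^3\lesssim a^{-1/2}$.

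We evaluate $Z_k$ by (E2) if $\tau(\nu-k)\in I$, and bound it by (E1) otherwise. Condition \eqref{slow} gives $|I|\lesssim a|z|$, $\lambda_2\asymp|z|^{-1}$, $\lambda_3\lesssim a^{-2}|z|^{-3}$ and $\lambda_4\lesssim a^{-3}z^{-4}$. The last error in (E2) is thus $O(1/a)$. Since $|z|^{-1/2}\lesssim a^{1/2}$, it contributes $O(1)$ to $V$.

An endpoint $t_e$ corresponds to the index $k_e=\nu-\psi'(t_e)$. By H\"older's inequality with exponents $3$ and $3/2$, its contribution to $V$ is at most of order
\[
\sum_k|c_k|\min\Big\{1,\frac{\sqrt a}{|k-k_e|}\Big\}\lesssim a^{-1/6}a^{1/3}=a^{1/6}.
\]
We obtain
\begin{equation}\label{branches}
V=V_++V_-+O(a^{1/6}),\qquad V_\sigma=\sum_{k\in K}w_\sigma(k)e^{i\Phi_\sigma(k)} .
\end{equation}
Here $K$ is the interval of real $k$ with $|k|\le a-\sqrt a$ and $\tau(\nu-k)\in I$, and
\begin{align}
w_\sigma(k)&=\frac{A(\sigma\vartheta_k)}{(a^2-k^2)^{1/4}}\sqrt{\frac{\tau'(\nu-k)}{2\pi z}},\\
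\Phi_\sigma(k)&=\sigma[\Theta(k)-\pi/4]+\psi(\tau(\nu-k))-(\nu-k)\tau(\nu-k).
\end{align}

Data outside the window matter little. On a segment $I'$ where $\psi'$ is monotonic and $|\psi'-\nu|\ge2a$, (E1) gives $|Z_k|\lesssim1/a$ for $|k|\le3a/2$. The remaining $|c_k|$ sum to $O(e^{-ca})$ with $c>0$. Such a segment adds $O(a^{-1/2}+|I'|e^{-ca})$ to $H$. For constant drift the bound $|Z_k|\lesssim|z|^{1/2}$ replaces $|Z_k|\le|I'|$, and \eqref{branches} holds for every interval $I\subset\mathbb R$.

\subsection{Sums over sidebands}

To evaluate \eqref{branches} we need two facts about sums with a general phase $\Phi$ on an interval $K$.

The first is the Gauss sum decomposition behind the fractional Talbot effect \cite{BK}. For a reduced fraction $p/q$ and integers $m\equiv pq\pmod2$, define
\begin{equation}\label{chi}
\chi_m(k)=\Phi(k)+\frac{\pi(pk^2-mk)}q,\qquad
\Delta=\chi_m''=\Phi''+\frac{2\pi p}q,\qquad
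G_m=\frac1q\sum_{k=0}^{q-1}e^{i\pi(mk-pk^2)/q}.
\end{equation}
The summand of $G_m$ has period $q$. In $|G_m|^2$ the terms with a given nonzero lag modulo $q$ cancel, so $|G_m|=q^{-1/2}$. Finite Fourier inversion gives $e^{i\Phi(k)}=\sum_{m\bmod2q}G_me^{i\chi_m(k)}$ for integer $k$.

Suppose that $\Delta$ has at most two zeros in $K$, and that the range of $\chi_m'$ has length $D$. Let $\mathcal M$ consist of all $m$ with $\min_K|\chi_m'|<\pi/(2q)$, and at most one other value. Then
\begin{equation}\label{poisson}
\sum_{k\in K}e^{i\Phi(k)}=\sum_{m\in\mathcal M}G_m\int_Ke^{i\chi_m}dk+O\big(q^{1/2}\log(2q+D)\big).
\end{equation}
To see this, apply (E3) to each of the $q$ sums on each monotonic piece, noting that $\chi_m-2\pi nk=\chi_{m+2qn}$. The terms that must be added or removed to reach $\mathcal M$ have $|\chi_m'|\ge\pi/(2q)$ on that piece. The functions $\chi_m'$ are spaced by $2\pi/q$, so (E1) bounds these terms by $q^{-1/2}$ times a harmonic sum $\sum_jq/j$. This is within the stated error.

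In particular, suppose that $|\Delta|\asymp\lambda$ on an interval of length at most $M$. There are then $O(1+q\lambda M)$ integrals, each $O(\lambda^{-1/2})$, and
\begin{equation}\label{second}
\Big|\sum e^{i\Phi(k)}\Big|\lesssim(q\lambda)^{-1/2}+M(q\lambda)^{1/2}+q^{1/2}\log(2q+\lambda M).
\end{equation}

The second fact is a third derivative test that keeps track of denominators. \emph{Let $1\le N\le M\le N^2$, let $K$ have length at most $M$, and let $|\Phi'''|\asymp N^{-3}$ on $K$. Suppose that}
\begin{equation}\label{near}
|q\Phi''(k)/2\pi+p|\le1/N
\end{equation}
\emph{has no solution with $k\in K$ and integers $p$ and $1\le q<Q$. Then}
\begin{equation}\label{third}
\Big|\sum_{k\in K}e^{i\Phi(k)}\Big|\lesssim MN^{-1/2}+NQ^{-1/2}+N^{1/2}\log^2(2N).
\end{equation}
\emph{If $M=N$, the upper bound on $|\Phi'''|$ suffices.} The case $Q=1$ is a bound of Sargos \cite{Sargos}. The factor $Q^{-1/2}$ is what will locate the peaks. Our proof begins with the division into blocks used by Bombieri and Iwaniec \cite{BI}.

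Cut the sum into blocks of $\lfloor N\rfloor$ integers, the last possibly shorter. Let $\alpha_j$ be $\Phi''/2\pi$ at the start of block $j$. The Taylor remainder of $\Phi$ beyond second order has variation $O(1)$ on a block, so partial summation reduces the block to quadratic sums.

Dirichlet's theorem gives a reduced fraction with $q_j\le N$ and $\theta=|q_j\alpha_j+p_j|\le1/N$. By (E4) the block contributes $O(Nq_j^{-1/2})$. This settles the case $M=N$.

If $\theta>0$, choose a second reduced fraction with $q'\le2/\theta$ and $|q'\alpha_j+p'|\le\theta/2$. It differs from the first, so
\[
1\le|p_jq'-p'q_j|\le q'\theta+q_j\theta/2\le q'\theta+1/2 .
\]
Hence $q'\asymp1/\theta$, and (E4) bounds the block by $O(\theta^{-1/2})$. Together the two bounds read
\begin{equation}\label{block}
O\big(q_j^{-1/2}\min\{N,|\alpha_j+p_j/q_j|^{-1/2}\}\big).
\end{equation}

The $\alpha_j$ are monotonic with spacing $\asymp N^{-2}$. Consider the fractions with denominators in $[r,2r)$, where $r\le N$. Each is shared by $n\lesssim\min\{M/N,N/r\}$ blocks, which by \eqref{block} contribute $O(Nr^{-1/2}n^{1/2})$ in total. The fractions are at least $1/(4r^2)$ apart and lie in an interval of length $O(M/N^3+1/(rN))$. Their number is therefore $O(1+Mr^2/N^3)$, and together they contribute
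\[
O\big((MN/r)^{1/2}+MrN^{-3/2}\big).
\]
Let $q\ge Q$ be the least denominator that solves \eqref{near}, and $p$ its numerator. Summing over $r=q,2q,4q,\dots\le N$ gives $O((MN/q)^{1/2}+MN^{-1/2})$. This proves \eqref{third} when $q\ge N^2/M$.

If instead $q<N^2/M$, then $q<N$ and $|\Delta|\lesssim1/(qN)+M/N^3\lesssim1/(qN)$ on all of $K$. The part with $|\Delta|\le N^{-2}$ has length $O(N)$ and $D=O(1/q)$. There \eqref{poisson} has $O(1)$ main terms, each $O(Nq^{-1/2})$. The rest of $K$ splits into $O(\log2N)$ intervals with $|\Delta|\asymp\lambda$, for dyadic $\lambda$ between $N^{-2}$ and $O(1/(qN))$. Summing \eqref{second} over them completes the proof of \eqref{third}.

Equations \eqref{poisson}, \eqref{second} and \eqref{third} also hold on subintervals. By partial summation we may therefore insert a weight $w$, at the cost of a factor $\|w\|$ in the bounds.

\section{Fourier transform shape}

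\subsection{Peaks at stationary frequencies}

We first fix the size of the peaks found in Ref.~\cite{VDZC}. The Airy profile is classical \cite{CFU}. What we need is a bound on the error accumulated over many days.

In place of \eqref{slow}, assume $|\psi''|,|\psi'''|\le a/2$ and $|\psi''''|\le a$ on every half-day $|t-j\pi|\le\pi/2$ that meets $I$. Where $|\sin t|\le3/5$ we have $|\Lambda'''|\ge3a/10$, and elsewhere $|\Lambda''|\ge a/10$. Each half-day thus contains exactly one zero $t_j$ of $\Lambda''$, and $|\Lambda''|\asymp a|s|$ on it, where $s=t-t_j$. Put
\[
\nu_j=\psi'(t_j)+a\cos t_j,\qquad b_j=\Lambda'''(t_j)/2,\qquad d_j=|\nu_j-\nu| .
\]

If $d_j>\sqrt a$, use (E1) with $n=1$ for $|s|\le(d_j/a)^{1/2}$, where $|\Lambda'|\ge d_j/4$, and with $n=2$ elsewhere. The half-day contributes $O((ad_j)^{-1/4})$.

If $d_j\le\sqrt a$, replace $A$ by $A(t_j)$ and $\Lambda$ by its cubic Taylor polynomial. By (E1) with $n=2$, the range $|s|\ge a^{-1/4}$ contributes $O(a^{-3/8})$ both before and after the replacement. On a dyadic range $|s|\asymp r\le a^{-1/4}$ the replacement costs $O((r+ar^4)(ar)^{-1/2})$. These costs sum to $O(a^{-3/8})$. Therefore
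\begin{equation}\label{airy}
H=\sum_{d_j\le\sqrt a}A(t_j)e^{i\Lambda(t_j)}\int_{I-t_j}e^{i[b_js^3/3+(\nu_j-\nu)s]}ds+O\big((1+|I|)a^{-3/8}\big).
\end{equation}

Suppose in addition that $I$ lies in the crossing window and that $|\psi''|\ge\gamma_0\ge\sqrt a$ on these half-days. Successive frequency maxima are then at least $2\pi\gamma_0$ apart, and so are successive minima. Summing $(ad_j)^{-1/4}$ over $d_j\lesssim a$ improves the remainder to $O(a^{-3/8}+a^{1/2}/\gamma_0)$.

Away from the data boundaries the integral in \eqref{airy} may be extended to the whole line, where it equals
\[
2\pi|b_j|^{-1/3}\Ai\big(\sgn(b_j)(\nu_j-\nu)|b_j|^{-1/3}\big).
\]
Its maximum lies at $\nu=\nu_j+1.019\sgn(b_j)|b_j|^{1/3}$, and is $1.51$ times its value at $\nu_j$, the frequency used in Ref.~\cite{VDZC}.

For $A=1$ one such term has height $|V|\asymp|\gamma|^{1/2}a^{-1/3}\lesssim a^{1/6}$. It dominates the remainder when $\gamma_0\gg a^{5/6}$. When $|\gamma|\ll a^{2/3}$ it lies below even the root mean square of the spectrum \eqref{talbot}, so it cannot give the height of the tallest peak.

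\subsection{Resonant peaks}

We return to \eqref{slow} and \eqref{branches}. Fix $\sigma$ and drop it from $w$ and $\Phi$. With $\tau$ and its derivatives evaluated at $\nu-k$,
\begin{equation}\label{derivs}
\begin{aligned}
\Phi'&=\tau-\sigma\vartheta_k, &\qquad \Phi''&=-\tau'+\frac{\sigma}{(a^2-k^2)^{1/2}},\\
\Phi'''&=\tau''+\frac{\sigma k}{(a^2-k^2)^{3/2}}, &\qquad \Phi''''&=-\tau'''+\frac{\sigma(a^2+2k^2)}{(a^2-k^2)^{5/2}} .
\end{aligned}
\end{equation}
By \eqref{slow}, $\sigma\Phi''''\ge1/(2a^3)$. Since $\Phi'''$ diverges with opposite signs at $k=\pm a$, it has exactly one zero $k_*$.

We call the branch $\sigma$ \emph{resonant} if there is a reduced fraction $p/q$ with
\begin{equation}\label{res}
1\le q\le a^{1/6},\qquad|\Phi''(k_*)+2\pi p/q|\le1/a .
\end{equation}
Distinct fractions with such denominators differ by at least $a^{-1/3}$, so at most one qualifies. Choose $m\equiv pq\pmod2$ with $-\pi/q<\chi_m'(k_*)\le\pi/q$, and put
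\begin{equation}\label{XY}
\ell=\Big(\frac{24}{|\Phi''''(k_*)|}\Big)^{1/4},\qquad X=\frac{\sigma\ell^2}2\chi_m''(k_*),\qquad Y=\sigma\ell\chi_m'(k_*),\qquad\rho=1+|X|^{1/2}+|Y|^{1/3}.
\end{equation}

Our main result is the following. \emph{For slowly varying drift and any segment $I$ in the crossing window, and for constant drift $0<|\gamma|\le2a$ and any interval $I$,}
\begin{equation}\label{main}
V=\sum_{\sigma\ \mathrm{resonant}}R_\sigma+O(a^{1/6}),\qquad R_\sigma=G_m\int_Kw(k)e^{i\chi_m(k)}dk .
\end{equation}
\emph{Each resonant term obeys}
\begin{equation}\label{decay}
|R_\sigma|\lesssim a^{1/4}q^{-1/2}\rho^{-1/3}+a^{1/6}.
\end{equation}
\emph{For $\rho\le a^{1/36}$ it is an incomplete Pearcey integral \cite{Pearcey} over $\mathcal S=(K-k_*)/\ell$:}
\begin{equation}\label{pearcey}
R_\sigma=G_me^{i\chi_m(k_*)}w(k_*)\,\ell\int_{\mathcal S}e^{i\sigma(s^4+Xs^2+Ys)}ds+O(a^{1/6}).
\end{equation}

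\subsection{Derivation of the peak formulas}

Choose $\eta=\eta(B)\in(0,1/2)$ such that $|\Theta'''|\ge2B/a^2$ for $|k|\ge(1-2\eta)a$. Then $|k_*|\le(1-2\eta)a$. We call $k$ \emph{central} if $|k|\le(1-\eta)a$.

\emph{Outer sidebands.} Divide the noncentral part of $K$ into dyadic ranges $L\le a-|k|\le2L$, with $\sqrt a\le L\le a$. On each range $|\Phi'''|\asymp a^{-1/2}L^{-3/2}$ and $\|w\|\lesssim(aL)^{-1/4}$. Equation \eqref{third} with $M=L$, $N=a^{1/6}L^{1/2}$ and $Q=1$ bounds its contribution by
\[
O\big(a^{-1/3}L^{1/2}+a^{-1/12}L^{1/4}\big).
\]
The sum over $L$ is $O(a^{1/6})$.

\emph{Central sidebands.} For central $k$, equations \eqref{slow} and \eqref{derivs} give
\begin{equation}\label{central}
|\Phi'''|\asymp\frac{|k-k_*|}{a^3},\qquad|\Phi''''|\asymp a^{-3},\qquad|\Phi^{(5)}|\lesssim a^{-4},\qquad|w|\lesssim a^{-1/2},\qquad|w'|\lesssim a^{-3/2}.
\end{equation}
In particular $\Phi''$ varies by $O(1/a)$, and $\ell\asymp a^{3/4}$.

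Let $Q$ be the least positive integer for which $|Q\Phi''(k)/2\pi+p|\le2a^{-2/3}$ holds for some central $k$ and integer $p$. On a range $L\le|k-k_*|\le2L$, with $a^{3/4}\le L\le2a$, we apply \eqref{third} with this $Q$, with $M=L$, and with $N=aL^{-1/3}\ge a^{2/3}/2$. The range contributes
\[
O\big(a^{-1}L^{7/6}+a^{1/2}L^{-1/3}Q^{-1/2}+a^{-1/8}\log^2a\big).
\]
Hence, for $L_1\ge a^{3/4}$, all central sidebands with $|k-k_*|\ge L_1$ contribute
\begin{equation}\label{tail}
O\big(a^{1/6}+a^{1/2}L_1^{-1/3}Q^{-1/2}\big).
\end{equation}
The case $M=N=a^{3/4}$ of \eqref{third} bounds the contribution of $|k-k_*|\le a^{3/4}$ by $O(1+a^{1/4}Q^{-1/2})$.

If $Q>a^{1/6}$, the branch is not resonant, and these two bounds give $V_\sigma=O(a^{1/6})$, as required.

Now let $q=Q\le a^{1/6}$, with its numerator $p$. The fraction is reduced because $Q$ is minimal. Then $|\Delta|\lesssim a^{-2/3}/q$ for all central $k$, and no other fraction can satisfy \eqref{res}. By \eqref{central} we can choose $\epsilon=\epsilon(B)\le\eta$ so that $|\Delta(k)-\Delta(k_*)|\le1/(2a)$ for $|k-k_*|\le\epsilon a$. Taking $L_1=\epsilon a/q$ in \eqref{tail} shows that, up to $O(a^{1/6})$, only
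\[
K_0=K\cap\{|k-k_*|\le\epsilon a/q\}
\]
contributes to $V_\sigma$.

If the branch is not resonant, then $|\Delta|\asymp\lambda$ on $K_0$, where $1/a<\lambda=|\Delta(k_*)|\lesssim a^{-2/3}/q$. Equation \eqref{second} with $M=a$ and $\|w\|\lesssim a^{-1/2}$ again gives $V_\sigma=O(a^{1/6})$.

If the branch is resonant, then $|\Delta|\le3/(2a)$ for $|k-k_*|\le\epsilon a$. On $K_0$ each derivative $\chi'$ therefore stays within $3\epsilon/(2q)<\pi/(2q)$ of its value at $k_*$. We may take $\mathcal M=\{m\}$ in \eqref{poisson}, which gives
\begin{equation}\label{core}
V_\sigma=G_m\int_{K_0}we^{i\chi_m}dk+O(a^{1/6}).
\end{equation}
Finally we extend the integral from $K_0$ to $K$. Since $\chi_m'''=\Phi'''$, (E1) with $n=3$ shows that each dyadic range used above adds $O(q^{-1/2}\|w\|N)$. We have already summed these quantities to $O(a^{1/6})$. This proves \eqref{main}.

\emph{Decay away from the resonance.} In \eqref{core} put $k=k_*+\ell s$ and $u(s)=\sigma[\chi_m(k)-\chi_m(k_*)]$. Then
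\[
u'(0)=Y,\qquad u''(0)=2X,\qquad u'''(0)=0,\qquad u''''(0)=24,\qquad u''''\asymp1,\qquad|u^{(5)}|\lesssim a^{-1/4}.
\]
The prefactor obeys $|G_m|\,\ell\,\|w\|\lesssim a^{1/4}q^{-1/2}$. It remains to bound $\int e^{i\sigma u}ds$ over any subinterval by $O(\rho^{-1/3})$.

For $\rho\le4$ this is (E1) with $n=4$. For $\rho>4$ fix a small constant $c$. Where $|s|\ge c\rho$ we have $|u'''|\gtrsim\rho$, which gives $O(\rho^{-1/3})$. Where $|s|\le c\rho$ there are two cases. If $|X|\ge\rho^2/16$, then $|u''|\gtrsim\rho^2$. Otherwise $|Y|\ge\rho^3/8$ and $|u'|\gtrsim\rho^3$. In both cases this part is $O(1/\rho)$. This proves \eqref{decay}.

\emph{Shape of the peak.} Let $\rho\le a^{1/36}$ and $u_0=s^4+Xs^2+Ys$. Put $s_1=C_1a^{1/36}$ with a large constant $C_1$. This is smaller than the cutoff $\epsilon a/(q\ell)\gtrsim a^{1/12}$ that defines $K_0$.

For $|s|\ge s_1$ both $|u'|$ and $|u_0'|$ are $\gtrsim s_1^3$, so both tails are $O(a^{-1/12})$. For $|s|\le s_1$ we have $|u-u_0|\lesssim a^{-1/4}|s|^5$ and $a^{1/2}|w-w(k_*)|\lesssim a^{-1/4}|s|$. These integrate to $O(a^{-1/4}s_1^6)=O(a^{-1/12})$. Multiplication by the prefactor $a^{1/4}$ proves \eqref{pearcey}.

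\emph{The exponent $1/6$ in \eqref{main} is optimal.} Take $A=1$ and the constant drift $\gamma=a/3$. Then $\Phi''(k_*)=(\sigma-3)/a$, so neither branch is resonant. Yet when $I$ is one half-day and $\nu=\nu_j$, equation \eqref{airy} gives $|V|\asymp a^{1/6}$.

\subsection{The highest peak}

For constant drift we have $k_*=0$, $\ell=(24a^3)^{1/4}$ and
\begin{equation}\label{XYlin}
X=\sqrt{6a}\,\Big[1-\sigma a\Big(z-\frac{2\pi p}q\Big)\Big],\qquad Y=\sigma\ell\Big(x-\frac{\sigma\pi}2-\frac{\pi m}q\Big).
\end{equation}
With $g_0=\nu_0f_s$, the centers $X=Y=0$ of the resonances lie at
\begin{equation}\label{where}
\frac{f_s^2}{g_1}=\frac pq+\frac\sigma{2\pi a},\qquad f=g_0+\frac{g_1}{f_s}\Big(\frac\sigma4+\frac m{2q}\Big),\qquad m\equiv pq\pmod2 .
\end{equation}

By \eqref{res}, both branches are resonant only if $z=2\pi p/q$. In that case $X=\sqrt{6a}$, and both terms are $O(a^{1/6})$ by \eqref{decay}. Two tall peaks therefore never add. Writing $P_{\mathcal S}(X,Y)=\int_{\mathcal S}e^{i(s^4+Xs^2+Ys)}ds$, we find for $\rho\le a^{1/36}$
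\begin{equation}\label{height}
|g_1|^{1/2}|\tilde h(f)|=\frac{(24a)^{1/4}}{\sqrt{2\pi q}}\,|A(\sigma\pi/2)|\,|P_{\mathcal S}(X,Y)|+O(a^{1/6}).
\end{equation}
Since $|P_{\mathbb R}(0,0)|=\Gamma(1/4)/2$, the leading term for $A=1$ and a complete crossing has power $2.56\sqrt a/q$ at the center.

\emph{It follows that for $A=1$}
\begin{equation}\label{ceiling}
\sup_{g_1\ne0,\ f,\ I}|g_1|^{1/2}|\tilde h(f)|=Ca^{1/4}+O(a^{1/6}),\qquad C=\frac{24^{1/4}}{\sqrt{2\pi}}\sup_{X,Y,\mathcal S}|P_{\mathcal S}(X,Y)|,
\end{equation}
\emph{where $I$ and $\mathcal S$ range over all intervals. The upper bound holds for every antenna pattern with $|A|\le1$.}

To prove the upper bound, first let $|\gamma|>2a$. Then $|\Lambda''|\ge|\gamma|/2$, and (E1) applied to each harmonic of $A$ gives $V=O(1)$. For $|\gamma|\le2a$ we use \eqref{main}. If there is no resonance, or if $\rho>a^{1/36}$, then $|V|\lesssim a^{1/4-1/108}$, which is below $Ca^{1/4}$ for large $a$. The remaining case is \eqref{height}.

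For the lower bound, the argument that led to \eqref{decay} also gives $|P_{\mathcal S}|\lesssim\rho^{-1/3}$. The supremum in $C$ is thus finite and is approached with $X$ and $Y$ in a fixed bounded set. Any such $X,Y$ are realized with $q=1$ by solving \eqref{XYlin} for $z$ and $x$. Any $\mathcal S$ is realized by the choice of $I$, except for tails at $|s|\gtrsim a^{1/4}$, which change $P_{\mathcal S}$ by $O(a^{-3/4})$. This proves \eqref{ceiling}.

The same proof applies with $I=\mathcal S=\mathbb R$. The upper bound also holds for a taper with a single maximum of height one, such as the Hann window, because such a taper is an average of indicator functions of intervals.

\section{Peak algorithm}

Figure \ref{fig:alg} collects the steps needed to evaluate \eqref{main}. In step 3 it is enough to test continued fraction convergents, because \eqref{res} places $p/q$ within $1/(2q^2)$ of $-\Phi''(k_*)/2\pi$.

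\begin{figure}[htbp]
\fbox{\begin{minipage}{0.92\linewidth}
\begin{enumerate}
\item Given $a$, $A$, $\psi$, a data segment and a frequency $f$, find the crossing window and check \eqref{slow}.
\item For $\sigma=\pm1$, solve the monotonic equation $\Phi_\sigma'''(k_*)=0$.
\item Test the convergents of $-\Phi_\sigma''(k_*)/2\pi$ against \eqref{res}.
\item If neither branch is resonant, then $|V|=O(a^{1/6})$. Equation \eqref{airy} resolves the lower peaks where its assumptions hold.
\item Otherwise compute $m$, $X$, $Y$ and $\rho$ from \eqref{XY}. Evaluate \eqref{pearcey} if $\rho\le a^{1/36}$, and the integral in \eqref{main} if not.
\end{enumerate}
\end{minipage}}
\caption{Procedure for finding the tall peaks of the spectrum.}
\label{fig:alg}
\end{figure}

\section{Performance}\label{sec:perf}

Each branch requires one root, one short continued fraction, one Gauss sum and one integral. None of these grows with the length of the segment.

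We now check condition \eqref{slow} for the Earth's orbit, modeled by a term $a_2\sin(t/366+\phi_2)$ added to a quadratic phase. Table I of Ref.~\cite{VDZC} has $a_2/a\approx2.8\times10^4$. The orbital part of $\psi''$ then has amplitude $0.21a$, while $|\psi'''|\le5.8\times10^{-4}a$ and $|\psi''''|\le1.6\times10^{-6}a$. Differentiating the inverse function gives
\[
\tau''=-\frac{\psi'''}{(\psi'')^3},\qquad\tau'''=\frac{3(\psi''')^2}{(\psi'')^5}-\frac{\psi''''}{(\psi'')^4}.
\]
If $a/12\le|\psi''|\le2a$ on the window, we find $a^2|\tau''|<1.1$ and $a^3|\tau'''|<0.3$. One more derivative gives $a^4|\tau''''|<0.2$. Thus \eqref{slow} holds with $B=2$, at any signal frequency. Equation \eqref{airy} applies where $|\psi''|\le a/2$, and the two ranges overlap.

Resonances with $p\ne0$ need a much smaller drift, and hence a smaller orbital term. For $|g_1|\approx f_s^2$ and $B=2$, condition \eqref{slow} holds at any orbital phase within about $2^\circ$ of an ecliptic pole at $100$\,Hz. This radius shrinks as $f^{-3}$.

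There are two limitations. First, a long segment containing an annual turning point, where $\psi''=0$, is covered only by \eqref{airy}, whose remainder grows with $|I|$. Second, we have not evaluated the constants in the remainders or tested the formulas numerically. At $a\sim100$ the scales $a^{1/4}$ and $a^{1/6}$ are not far apart, so a quantitative veto should confirm the predicted peaks with the sideband sum. Equations \eqref{talbot}, \eqref{flat} and \eqref{finite} hold for every $a$ and contain no unspecified constant.

\section{Application to instrumental lines}

The inverse problem posed in Ref.~\cite{VDZC} asks which templates respond to a line at a known frequency $f$. Suppose that a template with constant drift has $|V|^2\ge E$ on some segment, where $E$ exceeds a sufficiently large multiple of $a^{1/3}$. By \eqref{main} and \eqref{decay} it is resonant, with $\rho\lesssim a^{3/4}(qE)^{-3/2}$. Equation \eqref{XYlin} then gives
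\begin{equation}\label{inverse}
q\lesssim\frac{\sqrt a}E,\qquad
\Big|\frac{f_s^2}{g_1}-\frac pq-\frac\sigma{2\pi a}\Big|\lesssim\frac1{(qE)^3},\qquad
\Big|\frac{f_s(f-g_0)}{g_1}-\frac\sigma4-\frac m{2q}\Big|\lesssim\frac{a^{3/2}}{(qE)^{9/2}} .
\end{equation}
This list omits no such template and does not depend on the segment. A half-open unit interval contains at most $q$ reduced fractions with denominator $q$. In any unit range of $f_s^2/g_1$, the drifts that can reach the power $E$ therefore have measure $O(\sum_qq(qE)^{-3})=O(E^{-3})$.

As an example, take the two-circle model of Ref.~\cite{VDZC} with $A=1$ and a source at an ecliptic pole, where the orbital term vanishes. Let $a=5$, which corresponds to about $109$\,Hz at Livingston, and observe for $366$ sidereal days.

At $g_1=-f_s^2=-1.347\times10^{-10}$\,Hz/s, the slow frequency sweeps a band of width $366f_s$. In the central half of this band we can use \eqref{finite} with $d=91$, $n_0=12$ and $|J_k(a)|\le(a/2)^{|k|}/|k|!$. The result is
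\[
\big||V|-1\big|<0.021 .
\]
The spectrum is flat to about two percent across a range that contains several hundred stationary frequencies.

At $g_1=-1.305\times10^{-10}$\,Hz/s, only three percent away, the signal satisfies \eqref{where} with $p/q=-1$ and $\sigma=-1$. The leading term of \eqref{height} now describes a train of peaks with power $|V|^2\approx5.7$. A single stationary frequency term of \eqref{airy} has power $|V|^2\approx0.15$ at either drift. The two signals have almost the same density of stationary frequencies, so that density does not determine the coherent response to a line.

\section{Conclusions}

Stationary frequencies describe the spectrum of a continuous wave signal when the segment is short or the drift is fast. For long coherent observations of slowly drifting signals, interference between days can erase these peaks or build much taller ones.

For constant and slowly varying drift we have shown that all peaks above the scale $a^{1/6}|g_1|^{-1/2}$ come from rational resonances, and we have computed them with a remainder of optimal order. For constant drift this gives the exact leading size of the highest possible peak, and a complete list of the templates that can couple this strongly to a given line. A bound of the same quality around the annual turning points remains open.

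\end{document}
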